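\documentclass[twocolumn,amssymb,amsmath,nobibnotes,aps,prb]{revtex4}
\usepackage{tikz}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Laser frequency stabilization to Rydberg transitions beyond the Doppler mismatch limit using two coupling beams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We show theoretically that the limits imposed by Doppler mismatch on laser stabilization with cascade electromagnetically induced transparency can be removed by a second coupling beam, which travels with the probe and addresses a neighboring Rydberg state. The weak-probe response of the vapor is obtained in closed form. With one coupling beam the slope of the error signal per unit absorption is limited by the lifetime of the intermediate state. With two it is set by the Rydberg coherence time, and can approach the largest value allowed for a passive medium. For Rb with a Rydberg coherence decay rate of $2\pi\times50$~kHz we calculate a slope five to seven times the best single-beam value, and an order of magnitude less transfer of probe frequency noise. The resonance narrows as the coupling power rises and is not subject to the 1.84~MHz linewidth limit of the two-photon cascade.
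\end{abstract}

\maketitle

Coherent excitation of Rydberg atoms calls for a laser that is held on a transition between two excited states. Abel \textit{et al.}~\cite{abel} obtained such a lock from cascade electromagnetically induced transparency (EIT) in a Rb cell~\cite{moha}. They reported a combined linewidth of $280\pm50$~kHz, and noted that the performance depends on the gradient of the error signal and on the stability of the probe laser. Related locks use dichroism~\cite{becerra}, low-frequency modulation~\cite{jiao16}, a shared modulator for both lasers~\cite{yang} or detection of the upper beam~\cite{xiang}. Reference cavities give much narrower lasers~\cite{legaie}, but are not tied to an atom. In a thermal vapor the cascade resonance is broadened because the two Doppler shifts do not cancel. Schlossberger \textit{et al.}~\cite{schloss} recently showed that this limits its width in Rb to 1.84~MHz, however long the Rydberg state lives, and measured 2.04~MHz. Narrower resonances are available from three-photon schemes, which need a favorable set of wavelengths~\cite{boha,jscheme} or crossed beams~\cite{ryab,glick}. The mismatch can also be compensated by light shifts~\cite{reynaud,fink19,fink21}, at the price of mixing in a short-lived state.

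In this letter, we show that a collinear cascade can be freed from this limit without a wavelength coincidence. The coupling light is divided between two beams that travel in opposite directions and drive two different Rydberg states, as in Fig.~\ref{fig:levels}. One superposition of these states is decoupled from the intermediate state. Its Doppler shift depends on the ratio of the beam powers and can be tuned through zero. We prove a bound on the discriminator slope of every single-beam lock, solve the two-beam problem exactly, and show that it exceeds this bound by a factor that grows in proportion to the Rydberg coherence time. The results are analytical, and no measurement is reported.

Several ingredients have appeared before. Narrow lines from interacting dark resonances were predicted by Lukin \textit{et al.}~\cite{lukin}, and Doppler-free four-level resonances are described in Refs.~\onlinecite{ye,bason}. A velocity-independent dressed branch with a subnatural width was reported very recently~\cite{geo}. Standing-wave drives~\cite{feld} and wavevector mismatch in Y-type atoms~\cite{mirza} have been analyzed, and pulsed transfer between two Rydberg states has been used against motional dephasing~\cite{shi,jiao24}. Sum-frequency locking is known for nearly equal wavelengths~\cite{akul}. To our knowledge the closed-form response given below, and the attainment of the slope bound by a dark state of two Rydberg levels, are new.

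\begin{figure}[b]
\centering
\begin{tikzpicture}[>=stealth,font=\small]
\node at (-0.3,3.2) {(a)};
\draw[thick] (0.8,0)--(1.8,0) node[right]{$g$};
\draw[thick] (0.8,1.2)--(1.8,1.2) node[right]{$e$};
\draw[thick] (0,2.6)--(1,2.6); \node at (0.5,2.85){$r_1$};
\draw[thick] (1.6,2.8)--(2.6,2.8); \node at (2.1,3.05){$r_2$};
\draw[->,red] (1.3,0)--(1.3,1.2) node[midway,left]{$\Omega_p$};
\draw[->,blue,thick] (1.15,1.2)--(0.5,2.6) node[midway,left]{$\Omega_1$};
\draw[->,blue,thick] (1.45,1.2)--(2.1,2.8) node[midway,right]{$\Omega_2$};
\node at (3.6,3.2) {(b)};
\draw (4.9,0.8) rectangle (6.3,2.2); \node at (5.6,0.5){vapor cell};
\draw[->,red] (4.2,1.9) node[left]{$\Omega_p$}--(7,1.9);
\draw[->,blue,thick] (7,1.5) node[right]{$\Omega_1$}--(4.2,1.5);
\draw[->,blue,thick] (4.2,1.1) node[left]{$\Omega_2$}--(7,1.1);
\end{tikzpicture}
\caption{(a) Level scheme. (b) Beam directions. The beams overlap in the cell. The usual cascade lock has $\Omega_2=0$.}
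\label{fig:levels}
\end{figure}

We consider a weak probe of wavenumber $k_p$ on the transition $g\to e$. Beam 1, with $k_1>k_p$, opposes the probe and couples $e$ to $r_1$. Beam 2, with wavenumber $k_2$, travels with the probe and couples $e$ to $r_2$. A closed example in $^{87}$Rb is the chain of stretched states $5S_{1/2}\to5P_{3/2}\to nD_{5/2},\,(n+1)D_{5/2}$ driven by $\sigma^+$ light. The frequency difference of the coupling beams is fixed at the $r_1$--$r_2$ interval, so that both paths have the same two-photon detuning $\delta$. This is the quantity to be stabilized.

Let $\delta_p$ be the probe detuning, and let $\gamma$ and $\gamma_r$ be the decay rates of the $g$--$e$ and $g$--$r_j$ coherences. Transit broadening is included in $\gamma_r$. For an atom of velocity $v$ we write $x=k_pv$ and
\begin{gather*}
p=\gamma-i\delta_p,\qquad s=\gamma_r-i\delta,\\
\epsilon_1=k_1/k_p-1,\qquad \epsilon_2=k_2/k_p+1 .
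\end{gather*}
To first order in the probe Rabi frequency $\Omega_p$ the three coherences with $g$ obey
\begin{align*}
\dot\rho_e&=-(p+ix)\rho_e+\tfrac i2(\Omega_p+\Omega_1\rho_1+\Omega_2\rho_2),\\
\dot\rho_1&=-(s-i\epsilon_1x)\rho_1+\tfrac i2\Omega_1\rho_e,\\
\dot\rho_2&=-(s+i\epsilon_2x)\rho_2+\tfrac i2\Omega_2\rho_e .
\end{align*}
The steady state is $\rho_e=i\Omega_pF/2$, where
\begin{equation}
\frac1F=p+ix+\frac{\Omega_1^2/4}{s-i\epsilon_1x}+\frac{\Omega_2^2/4}{s+i\epsilon_2x}.
\label{eq:F}
\end{equation}
The cell multiplies the probe amplitude by $t=\exp(-dX/2)$, with
\begin{equation}
X=\frac1\pi\int_{-\infty}^{\infty}\exp(-x^2/K^2)\,F\,dx .
\label{eq:X}
\end{equation}
Here $K$ is $k_p$ times the most probable speed, and $d$ is the peak optical depth of the Doppler profile. For Rb at room temperature $K\approx100\gamma$. As in Ref.~\onlinecite{schloss} we work in the Doppler limit $K\to\infty$, in which Eq.~(\ref{eq:X}) becomes a symmetric integral of $F$. The leading correction is given later.

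The error signal is the phase of the transmitted probe. It can be measured against a local oscillator, or against modulation sidebands that lie outside the EIT spectrum~\cite{bjork}. We write $X_s=\partial X/\partial s$ and $X_p=\partial X/\partial p$. At line center $F(-x)=F(x)^*$, so $X$, $X_s$ and $X_p$ are real for all coupling powers. For small, slowly varying detunings the phase is then $(d/2)(X_s\delta+X_p\delta_p)$, and the servo holds
\begin{equation}
\delta=-(X_p/X_s)\,\delta_p .
\label{eq:pull}
\end{equation}
The slope of the transmitted amplitude is $|\partial t/\partial\delta|=(d/2)|X_s|\exp(-d\re X/2)$. In a thin cell it is proportional to $|X_s|$. Its maximum over $d$ occurs at $d=2/\re X$ and equals $Q\exp(-1)$, where
\begin{equation}
Q=|X_s|/\re X .
\end{equation}
For an incident photon flux $\Phi$ and ideal homodyne detection, shot noise leaves white noise in $\delta$ with one-sided density $1/(2\Phi|\partial t/\partial\delta|^2)$. The corresponding Lorentzian linewidth at the best optical depth is therefore proportional to $1/(\Phi Q^2)$.

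Both measures of performance are constrained by one inequality. Put
\[
N=\frac{\Omega_1^2/4}{|s-i\epsilon_1x|^2}+\frac{\Omega_2^2/4}{|s+i\epsilon_2x|^2}.
\]
Equation~(\ref{eq:F}) gives $\re F=|F|^2(\gamma+\gamma_rN)$, while $|\partial_pF|=|F|^2$ and $|\partial_sF|\le|F|^2N$. Averaging over velocity, we obtain
\begin{equation}
\gamma|X_p|+\gamma_r|X_s|\le\re X,\qquad\text{so}\quad Q\le1/\gamma_r .
\label{eq:bound}
\end{equation}
This is an inequality of Schwarz--Pick type. The bound on $Q$ holds for any passive level scheme with $F=\langle e|R|e\rangle$ and $R=(\Gamma+iH)^{-1}$, where $H$ is Hermitian, $\Gamma\ge\gamma_r\Pi$ is the damping matrix, and $\Pi$ projects on the states shifted by $\delta$. Indeed $R+R^\dagger=2R^\dagger\Gamma R=2R\Gamma R^\dagger$, so $|\partial_sF|\le\|\Pi R^\dagger e\|\,\|\Pi Re\|\le\re F/\gamma_r$.

A single coupling beam falls far short of this bound. When $\Omega_2=0$, the function $F$ is unchanged by the substitution $x\to x+a$, $p\to p-ia$, $s\to s+i\epsilon_1a$. In the Doppler limit this forces $X_p=\epsilon_1X_s$, and Eqs.~(\ref{eq:pull}) and (\ref{eq:bound}) give
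\begin{equation}
Q\le\frac1{\gamma_r+\epsilon_1\gamma},\qquad \delta=-\epsilon_1\delta_p .
\label{eq:single}
\end{equation}
The inequality holds for every coupling power and detuning. In Rb $\epsilon_1=0.625$, so the slope is limited by the $5P$ lifetime, and most of any probe excursion appears in the two-photon detuning. The second beam breaks this symmetry, because the Doppler shifts of $r_1$ and $r_2$ have opposite signs.

We now evaluate the velocity integral for both beams. Define
\begin{gather*}
C_j=\Omega_j^2/4\epsilon_j,\qquad \eta=1/\epsilon_1+1/\epsilon_2,\\
P=p+s/\epsilon_1,\qquad U=\eta s,\qquad z=ix-s/\epsilon_1 .
\end{gather*}
Then $F=1/h(z)$, with
\begin{equation}
h(z)=z+P-\frac{C_1}{z}+\frac{C_2}{z+U},
\label{eq:h}
\end{equation}
and the integral runs up the line $\re z=-\gamma_r/\epsilon_1$. On this line $\re h\ge\gamma$. No root of the cubic $z(z+U)h(z)$ can therefore cross it as $C_1$ and $C_2$ are increased from zero. The roots start at $0$, $-U$ and $-P$, and only the first of these lies to the right of the line. For $C_1>0$ it follows that $h$ has exactly one zero $z_*$ on the right, and that this zero is simple. We close the contour with a large clockwise semicircle, which contributes $-i\pi$ because $1/h\sim1/z$. The integral of $dz/h$ along the line is thus $i\pi-2\pi i/h'(z_*)$, and
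\begin{equation}
X=1-\frac{2}{h'(z_*)} .
\label{eq:main}
\end{equation}
Equation~(\ref{eq:main}) is exact in the Doppler limit for all powers and detunings. For $q=s$ or $p$, implicit differentiation gives
\begin{equation}
X_q=\frac{2}{h'^2}\left(\partial_qh'-\frac{h''\,\partial_qh}{h'}\right)\bigg|_{z=z_*}.
\label{eq:deriv}
\end{equation}
Setting $C_2=0$ we recover the known result $X=w/(w^2+\epsilon_1\Omega_1^2)^{1/2}$, with $w=s+\epsilon_1p$~\cite{gea,schloss}. Its slope at line center is greatest at $\epsilon_1\Omega_1^2=2w^2$, where $|X_s|=2/(3\sqrt3\,w)$.

To see the effect of the second beam we put $D=C_1-C_2$ and $M=\eta C_2$, and rewrite Eq.~(\ref{eq:h}) as
\begin{equation}
h(z)=z+P-\frac Dz-\frac{Ms}{z(z+U)} .
\label{eq:h2}
\end{equation}
The state $\Omega_2|r_1\rangle-\Omega_1|r_2\rangle$ is dark to the coupling light, and its mean Doppler shift is proportional to $\epsilon_2\Omega_1^2-\epsilon_1\Omega_2^2=4\epsilon_1\epsilon_2D$. Atomic motion gives it a small component of $e$, through which the probe can reach it. The two-photon detuning enters the last term of Eq.~(\ref{eq:h2}) multiplied by the large factor $M$. We examine two regimes.

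Firstly we balance the beams, so that $D=0$ and
\begin{equation}
\frac{\Omega_1^2}{\Omega_2^2}=\frac{\epsilon_1}{\epsilon_2},\qquad M=\frac{\Omega^2}{4\epsilon_1\epsilon_2},
\end{equation}
where $\Omega^2=\Omega_1^2+\Omega_2^2$. In the limit $s/\gamma\to0$ at fixed $Ms$, Eq.~(\ref{eq:h2}) becomes $h=z+p-Ms/z^2$. With $z_*=p\tau$ we have $h'(z_*)=3+2/\tau$, and hence
\begin{equation}
X=\frac{\tau+2}{3\tau+2},\qquad \tau^2(\tau+1)=\frac{Ms}{p^3}.
\label{eq:bal}
\end{equation}
For small $\tau$ this is $X\simeq1-(Ms/p^3)^{1/2}$, while $X\to1/3$ for large $\tau$. The line is an absorption peak with a square-root cusp, rounded off only by $\gamma_r$. Differentiating Eq.~(\ref{eq:bal}) at line center gives
\begin{equation}
Q=\frac1{\gamma_r}\,\frac{4\tau(\tau+1)}{(\tau+2)(3\tau+2)^2}.
\label{eq:Qbal}
\end{equation}
For $M\gamma_r\ll\gamma^3$ this reduces to $Q\simeq\frac12(M/\gamma^3\gamma_r)^{1/2}$. At $M=2\gamma^3/\gamma_r$ we have $\tau=1$ and $Q=8/(75\gamma_r)$. The ratio of either value to the single-beam bound is unbounded as $\gamma_r/\gamma\to0$. Moreover $X$ depends only on $s/p^3$, so $pX_p=-3sX_s$ and the lock point is
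\begin{equation}
\delta=3(\gamma_r/\gamma)\,\delta_p .
\label{eq:pullbal}
\end{equation}
The sum frequency is thus protected from the probe laser by the small ratio of the two decay rates.

The width of the peak follows from the same expression. We set $\delta_p=0$ and let $\gamma_r\to0$, as is done in deriving the 1.84~MHz limit~\cite{schloss}. The half-height level is $\re X=2/3$, which by Eq.~(\ref{eq:bal}) is the circle $|\tau|=2/3$. Writing $\tau=\frac23\exp(\pm i\theta)$, the condition that $s$ be imaginary is $3\cos2\theta+2\cos3\theta=0$. Its only solution with $0<\theta<90^\circ$ is $\theta=37.6^\circ$. To leading order in $\gamma^2/M$ the full width is therefore
\begin{equation}
2\left(\tfrac49\sin2\theta+\tfrac8{27}\sin3\theta\right)\frac{\gamma^3}{M}=1.41\,\frac{\gamma^3}{M}.
\label{eq:width}
\end{equation}
It falls in inverse proportion to the coupling power, so the intermediate state sets no lower limit. For Rb and $\Omega=12\gamma$ it is about 0.2~MHz. A finite $\gamma_r$ lowers and broadens the peak.

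Secondly we show that an unbalanced pair of beams can reach the general bound of Eq.~(\ref{eq:bound}). Take $D>0$, and let $D$ and $M$ grow with $\Delta=D^{3/2}/M$ fixed. With $z=\sqrt D\,\zeta$, Eq.~(\ref{eq:h2}) gives
\[
\frac{h}{\sqrt D}\to\zeta-\frac1\zeta-\frac{s}{\Delta\zeta^2}.
\]
The limiting zeros satisfy $\zeta^3-\zeta=s/\Delta$. For $\re s>0$ none is imaginary, and for small positive $s$ they lie near $1$, $-s/\Delta$ and $-1$. Exactly one therefore has $\re\zeta>0$. It is simple, so it is the limit of $z_*/\sqrt D$, and the derivatives with respect to $s$ converge as well. At this zero $h'\to3-1/\zeta^2$, and
\begin{equation}
X\to\frac{\zeta^2-1}{3\zeta^2-1},\qquad \zeta^3-\zeta=\frac s\Delta .
\label{eq:limit}
\end{equation}
This is a transparency window from which both $\gamma$ and $\delta_p$ have disappeared. Using $dX/d\zeta=4\zeta/(3\zeta^2-1)^2$ and $ds/d\zeta=\Delta(3\zeta^2-1)$, we find at line center
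\begin{equation}
\gamma_rQ\to\frac{4\zeta^2}{(3\zeta^2-1)^2}=(1-X)(1-3X).
\label{eq:opt}
\end{equation}
As $\Delta/\gamma_r\to\infty$, $\zeta\to1$ and the right-hand side tends to one. The supremum of $Q$ over the two coupling powers is thus exactly $1/\gamma_r$, and no passive scheme with the same Rydberg coherence time can do better. It exceeds the single-beam bound by the factor $1+\epsilon_1\gamma/\gamma_r$. By Eq.~(\ref{eq:bound}), $X_p/X_s$ vanishes in the same limit. This regime requires $\gamma\ll\sqrt D\ll K$ and very intense beams, so it establishes optimality, while the balanced regime is the practical one.

\begin{table}[t]
\caption{Line-center values in the Doppler limit for $\epsilon_1=5/8$, $\epsilon_2=21/8$ and $\gamma_r=\gamma/60$. The first row has the largest single-beam slope. The last two rows follow from Eqs.~(\ref{eq:main}) and (\ref{eq:deriv}) with $C_1=C_2=\Omega^2/13$, for which $z_*$ is the positive root of $z(z+U)(z+P)=C_1U$. The single-beam bound is $\gamma Q\le1.56$.}
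\label{tab:rb}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
Beams & $\Omega/\gamma$ & $z_*/\gamma$ & $X$ & $\gamma|X_s|$ & $\gamma Q$ & $\delta/\delta_p$\\
\hline
1 & 1.15 &  & 0.577 & 0.600 & 1.04 & $-0.625$\\
1 & 4    &  & 0.199 & 0.298 & 1.50 & $-0.625$\\
1 & 12   &  & 0.067 & 0.105 & 1.55 & $-0.625$\\
2 & 4    & 0.16861 & 0.857 & 2.98 & 3.48 & 0.052\\
2 & 12   & 0.47695 & 0.718 & 4.05 & 5.64 & 0.051\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:rb} compares the two locks for Rb, with wavelengths of 780 and 480~nm and $\gamma/2\pi=3.03$~MHz. We take $\gamma_r/2\pi\approx50$~kHz, which is of the order of the transit broadening in a beam of 1~mm radius. In a thin cell the balanced lock is 5.0 and 6.8 times steeper than the best single-beam lock. Its value of $Q$ exceeds the single-beam bound by factors of 2.2 and 3.6, which lowers the shot-noise-limited linewidth by factors of 5 and 13 at equal probe flux. Probe noise is transferred 12 times more weakly. A slow probe excursion of 300~kHz, comparable to the probe linewidth in Ref.~\onlinecite{abel}, moves the two-photon detuning by 16~kHz instead of 190~kHz.

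The finite Doppler width changes these figures only modestly. The difference $F-1/(p+ix)$ falls as $x^{-3}$ with an odd leading term, so the Gaussian in Eq.~(\ref{eq:X}) alters its integral only at order $K^{-2}$. The remaining term integrates to $\exp(p^2/K^2)\,\mathrm{erfc}(p/K)$. The leading correction to $X$ is therefore $-2p/(\sqrt\pi K)\approx-0.011$, which leaves $X_s$ unchanged. It raises $Q$ by 6\% and 20\% in the second and third rows of Table~\ref{tab:rb}, and by less than 2\% in the last two. Equation~(\ref{eq:single}) does not apply to a single beam with a Rabi frequency comparable to $K$.

Although the scheme needs no new atomic transition type, it has practical costs. We estimate that $\Omega=4\gamma$ takes about 1~W in a 1~mm beam at $26D$, and the power scales roughly as $n^3$. The interval between the Rydberg states is about 20~GHz at $n=70$, where a modulator can supply the second frequency, while low $n$ requires a phase-locked second source. Each beam also drives the other Rydberg state off resonance, giving a light shift of about 2~kHz or less for $\Omega=4\gamma$ and a 20~GHz interval. The beams must be parallel to about $\gamma_r/K$. By Eq.~(\ref{eq:h2}), their fractional imbalance should be small compared with $U/(z_*+U)$, which is 16\% and 6\% in the two examples. The balance condition is the same for all Zeeman components, since $r_1$ and $r_2$ have the same angular factors. In an unpolarized vapor, however, other hyperfine lines add background absorption that reduces $Q$ for both locks.

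The comparison also assumes a weak probe and Fourier frequencies below $\gamma_r$. In any velocity class $|\rho_1|^2+|\rho_2|^2=\Omega_p^2|F|^2N/4\le\Omega_p^2/(16\gamma\gamma_r)$, because $|F|\le1/(\gamma+\gamma_rN)$. The Rydberg excitation is therefore small for $\Omega_p\ll2\pi\times1.6$~MHz with the parameters above. A single-beam lock tolerates a stronger probe, and we have not optimized either scheme in the saturated regime. Stray fields and technical noise are not modeled, so the gains quoted are those of the frequency reference and do not predict the linewidth of a particular laser.

In summary, we have shown that a second coupling beam removes the Doppler mismatch limit from cascade EIT locking. The resonance width and the discriminator slope are then governed by the Rydberg coherence time, the slope can approach the bound for a passive medium, and the lock point becomes nearly independent of the probe frequency. The analysis applies to any cascade in which the coupling wavelength is shorter than the probe wavelength and two long-lived upper states are available.

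\end{document}
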